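# Sheet stacking and the hysteretic magnetoresistance of DyAs/GaAs layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature magnetoresistance of epitaxial DyAs has peaks near 0.2 and 2.5 T, and near 9.5 T for one field direction. We derive such a trace from a six-state model of the Dy moments. The periodic ground states are determined for every field direction, and on each phase boundary ferromagnetic (111) sheets can be stacked at random at no cost in energy. For pinned sheets, the spin-disorder resistivity is obtained in closed form around the whole hysteresis loop. It has three peaks per sweep, with reduced heights 0.368, 0.125 and 0.460 for a small Fermi pocket. The middle peak comes from the reversal of trapped antiphase walls and requires no second antiferromagnetic phase. An exact angular law turns the 2.5 T peak into one at 10.2 T for a field 35° from a cube axis.

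---

Epitaxial rare-earth arsenides place a magnetic semimetal inside a semiconductor structure, and their resistance follows the order of the 4f moments [1]. In DyAs on (001) GaAs, Mao *et al.* [2] found peaks near 0.2 and 2.5 T at 0.4 K, in a trace that depends on the sweep direction. A further peak appeared near 9.5 T for an in-plane field at about 35° to the current. They associated the first two peaks with phase boundaries and proposed a second antiferromagnetic phase, but left the origin of the 0.2 T peak open. Later work located resistance anomalies at the metamagnetic transitions of HoSb and HoBi [3] and connected hysteretic magnetoresistance with domain walls in EuIn₂As₂ [4]. Two-sublattice theories [5,6] give transition fields, but their states contain no disorder to scatter the carriers. Here we calculate that disorder, and the resistivity it produces, at every point of a field sweep. To our knowledge, no exact solution for such a trace has been given before.

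We use the cubic model of the rare-earth pnictides [7]. Each fcc site carries a moment of about $10\mu_B$ along a unit vector $\mathbf s\in\{\pm\mathbf e_1,\pm\mathbf e_2,\pm\mathbf e_3\}$, and

$$
E=-\sum_{\rm nn}\left[J_1\,\mathbf s\cdot\mathbf s'+K_1(\mathbf s\cdot\mathbf s')^2\right]+\sum_{\rm nnn}\left[J_2\,\mathbf s\cdot\mathbf s'-K_2(\mathbf s\cdot\mathbf s')^2\right]-\mathbf h\cdot\sum\mathbf s . \tag{1}
$$

Here $\mathbf h$ is the field in energy units and $J_1,K_1>0$. We put $J=3(J_2-J_1)$, $K=3(K_1+K_2)$ and

$$
\epsilon(\mathbf s,\mathbf s')=J\,\mathbf s\cdot\mathbf s'-K(\mathbf s\cdot\mathbf s')^2-\tfrac12\mathbf h\cdot(\mathbf s+\mathbf s').
$$

For any $\mathbf h$, the periodic ground states are of just two kinds. The first is a stack of uniformly magnetized {111} sheets in which every adjacent pair minimizes $\epsilon$. The second is a structure with a doubled cubic cell, built from the two orientations of one minimizing pair, which produces no diffuse scattering.

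To show this we divide the energy among octahedra, following the cluster method used for fcc alloys [8]. The sites are the integer triples $\mathbf r$ with even sum. Each triple $\mathbf o$ with odd sum is the center of an octahedron with diagonals $\mathbf o\pm\mathbf e_\mu$. A nearest-neighbor bond belongs to two octahedra, a second-neighbor bond to one, and a site to six.

Let $\Psi(\mathbf s)=(\sqrt{J_1}\,\mathbf s,\sqrt{K_1}\,s_1^2,\sqrt{K_1}\,s_2^2,\sqrt{K_1}\,s_3^2)$, so that the first bracket in Eq. (1) is $\Psi(\mathbf s)\cdot\Psi(\mathbf s')$. Let $\Phi_\mu$ be the sum of $\Psi$ over the two ends of diagonal $\mu$, and $\epsilon_\mu$ the value of $\epsilon$ for those ends. Completing squares gives

$$
E={\rm const}+\sum_{\mathbf o}\Big[\tfrac13\sum_\mu\epsilon_\mu+\tfrac14\sum_{\mu<\nu}|\Phi_\mu-\Phi_\nu|^2\Big]. \tag{2}
$$

In a stack of sheets, all three diagonals of an octahedron join the same two sheets. The squares then vanish, and the energy per site of a sheet is $\sum_n\epsilon(\mathbf s_n,\mathbf s_{n+1})$, so the lower bound implied by Eq. (2) is attained. Since $\Phi_\mu$ determines the unordered pair of moments, a ground state is precisely a state in which each octahedron has the same minimizing pair on all three diagonals.

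Now let $f$ be the indicator of one orientation in a periodic ground state. The sum $f(\mathbf o+\mathbf e_\mu)+f(\mathbf o-\mathbf e_\mu)$ is independent of $\mu$, so every Fourier component of $f$ satisfies $\cos q_1=\cos q_2=\cos q_3$. Hence

$$
f=\sum_{j=1}^4 g_j(l_j),\qquad l_j=\tfrac12\mathbf n_j\cdot\mathbf r ,
$$

with periodic $g_j$ and $\mathbf n_j=(1,1,1),(1,-1,-1),(-1,1,-1),(-1,-1,1)$. The $l_j$ are arbitrary integers with zero sum. If at most one $g_j$ varies, the orientation fills whole sheets.

Suppose at least two vary. Averaging $f$ at fixed $l_j,l_k$ shows that the ranges (maximum minus minimum) of any two $g$'s sum to at most 1. Each range is therefore below 1. Raising $l_j$ and lowering $l_k$ by one changes $f$ by an integer, so all increments of all the $g$'s are congruent modulo 1 to a single number. This number is not an integer, since otherwise every $g_j$ would be constant. By periodicity it is rational, with denominator $N\ge2$, and each range is at least $1-1/N$. This forces $N=2$ and

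$$
f=C_0+\tfrac14\sum_j\pm(-1)^{l_j}.
$$

A second-neighbor translation sends $f$ to $2C_0-f$, so $C_0=\frac12$. This orientation occupies half the sites and meets every {111} plane. Any other orientation must then be of the same type and fill the other half, which gives the second kind of state. If no orientation is of this type, all of them fill whole sheets. These share one normal, because nonparallel sheets intersect. This completes the classification.

The phase diagram follows by minimizing $\epsilon$. For $h_1\ge h_2\ge h_3\ge0$, the antiferromagnetic (AF) pair has $\epsilon=-J-K$, the flopside pair $(\mathbf e_1,\mathbf e_2)$ has $\epsilon=-(h_1+h_2)/2$, and the polarized pair has $\epsilon=J-K-h_1$. The boundaries lie on the planes

$$
h_1+h_2=2(J+K),\qquad h_1-h_2=2(J-K),\qquad h_1=2J, \tag{3}
$$

for AF–flopside, flopside–polarized and AF–polarized, respectively. The two-sublattice form of the boundaries [6] is thus exact for Eq. (1), and there is no boundary inside the AF region. On every boundary two minimizing pairs share an orientation, so exponentially many stackings are degenerate. On the second boundary, for example, any sequence of $\mathbf e_1$ and $\mathbf e_2$ sheets with no two $\mathbf e_2$ adjacent is a ground state.

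To describe a sweep we need a rule of motion, and here we make physical assumptions. The field lies in the (001) film plane, at an angle $0\le\varphi<45^\circ$ from [100]. Within a domain the sheets have one normal. They rotate rigidly by 90° steps in the film plane, and thermal activation is neglected. We take $J>0$ and, for now, $K=0$, so that the transitions coincide on a cube axis.

With $u=s_1+s_2$ and $v=s_1-s_2$, the stack then separates into two Ising chains [9]. Each has energy $\frac12\sum_n(J\sigma_n\sigma_{n+1}-b\sigma_n)$, where $\sigma=u$ or $v$ and, correspondingly,

$$
b=b_\pm=h(\cos\varphi\pm\sin\varphi).
$$

Reversing a variable with $k$ antiparallel neighbors releases the energy

$$
D_n=2J(1-k)-b\sigma_n . \tag{4}
$$

We assume that reversal occurs when $D_n$ exceeds a quenched pinning threshold $\theta_{n,k}$. The thresholds are independent for different sheets, chains and environments $k$. Their distribution functions $F_k$ are arbitrary, provided that they rise continuously and strictly from 0 to 1 on an interval $[0,\Theta]$ with $\Theta<J$.

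The carriers are treated in the Born approximation [10]. We take a spherical pocket with background resistivity $\rho_0$ and relaxation time $\tau_0$, and a contact exchange $I$ with the moments. Let $d$ be the sheet spacing, and define the structure factor of a chain by

$$
S(q)=\sum_n{\rm cov}(\sigma_0,\sigma_n)e^{iqn}.
$$

Stacking disorder only reverses the wave-vector component $k_\perp$ normal to the sheets. Since $\mathbf s\cdot\mathbf s'=(uu'+vv')/2$, the golden-rule rate is

$$
\Gamma=\frac{I^2d}{2\hbar^2|v_\perp|}\left[S^u(2k_\perp d)+S^v(2k_\perp d)\right].
$$

To first order in $\Gamma\tau_0$, the resistivity along the normal increases by $2\rho_0\tau_0\langle\Gamma v_\perp^2\rangle/\langle v_\perp^2\rangle$, averaged over the Fermi surface. A current along [100] picks up one third of this for each of the four normals. Therefore

$$
\frac{\Delta\rho}{\rho_0}=\frac{I^2d\,\tau_0}{\hbar^2v_F}\,\frac{\mathcal R(b_+)+\mathcal R(b_-)}2,\qquad
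\mathcal R=\frac2{q_F^2}\int_0^{q_F}q\,S(q)\,dq, \tag{5}
$$

with $q_F=2k_Fd$. The smooth orbital magnetoresistance is not included.

Our main result is $S(q)$ for a sweep upward from negative saturation. It changes only on three ramps, which begin at $b=-2J$, $0$ and $2J$ and have width $\Theta$. Progress along them is measured by

$$
t=F_0(b+2J),\qquad p=1-[1-F_1(b)]^2,\qquad w=F_2(b-2J),
$$

each running from 0 to 1. Write $x=\cos q$, $c=\cos(q/2)$, $\alpha=p(1+x)-1$ and

$$
\beta_j=\frac{2e^{-2x}}{\sin q}\,\sin\!\Big(2\sin q-\frac{3jq}2\Big).
$$

Then

$$
S_{\rm I}(t)=2e^{-2t(1+x)}\,\frac{\sin(2t\sin q)}{\sin q}, \tag{6}
$$

$$
\begin{aligned}
e^2S_{\rm II}(p)={}&4p-\Big(2+\frac{8x}3\Big)p^2+\frac{2x^2+x-1}3\,p^3-\frac{\cos3q}{36}\,p^4\\
&+\alpha^2\beta_0-\frac{\alpha c\,p^2}3\beta_1+\frac{c^2p^4}{36}\beta_2,
\end{aligned} \tag{7}
$$

$$
S_{\rm III}(w)=(1-w)^2S_{\rm II}(1)+2\Big(1-\frac{5}{6e^2}\Big)w(1-w). \tag{8}
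$$

The rule (4) is invariant under $(\sigma,b)\to(-\sigma,-b)$, so the downward sweep is the exact mirror image. For a small pocket $\mathcal R=S(0)$, and the trace is as follows.

| Range of $b$ | State or process | $S(0)$ |
|---|---|---|
| below $-2J$ | saturated | 0 |
| $-2J$ to $-2J+\Theta$ | isolated sheets reverse | peak, 0.368 |
| $-2J+\Theta$ to $0$ | trapped walls | 0.073 |
| $0$ to $\Theta$ | walls reverse or annihilate | peak, 0.125 |
| $\Theta$ to $2J$ | reversed walls | 0.062 |
| $2J$ to $2J+\Theta$ | remaining sheets reverse | peak, 0.460 |
| above $2J+\Theta$ | saturated | 0 |

Shukla, Roy and Ray [11] found this sequence of ramps and plateaus in the magnetization of an antiferromagnetic chain with random fields. They also noted the screening by parallel pairs that we use below. Equation (6) is the known correlation of random sequential adsorption [12], which we rederive because its ingredients are needed. Equations (7) and (8), and the resulting peaks, are new to our knowledge.

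On the first ramp, Eq. (4) allows only a down sheet with two down neighbors to reverse. It does so when $t$ reaches $F_0(\theta_{n,0})$, a uniform random number, unless a neighbor has reversed earlier. Define $\kappa_n=(\sigma_n+\sigma_{n+1})/2$, whose structure factor is $c^2S(q)$, and call a bond with $\kappa_n\ne0$ a wall.

A bond has no effect on this ramp until one of its sheets reverses. Both sheets are therefore still down exactly when each is down in its own half chain, evolved separately. Probabilities factorize at walls, and the walls form a stationary renewal process.

The end of a half chain can reverse only if its neighbor, the end of the remaining half chain, is still down. Its survival probability thus obeys $\dot V=-V$, and the wall density is $V^2=e^{-2t}$.

Let $P_n$ be the probability that both ends of an isolated piece of $n$ sheets are down. It is also the probability of finding a wall at distance $n$ from a given wall. The same argument gives $P_1=1-t$ and $\dot P_n=-2P_{n-1}$ for $n\ge2$, with $P_n(0)=1$. Hence

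$$
G(z)\equiv1+2\sum_{n\ge1}P_nz^n=\frac{1+z}{1-z}\,e^{-2tz}. \tag{9}
$$

We set $z=e^{iq}$, so that $(1+z)/(1-z)=i\cot(q/2)$. Series are summed in the Abel sense for $q\neq0$, which removes the contribution of the mean. Then $c^2S=e^{-2t}\,{\rm Re}\,G$, which is Eq. (6).

At $t=1$ the stack is jammed. Up sheets are isolated, down sheets come singly or in pairs, and the walls have density $e^{-2}$. Since $P_1=P_2=0$ and $P_3=\frac13$, consecutive walls are at least 3 apart, and exactly 3 apart with probability $\frac13$. The generating function $Q(z)$ of their independent spacings satisfies $1/(1-Q)=(1+G)/2$.

Nothing moves again until $b>0$, when the down sheets with $k=1$ become unstable. In each down pair, the sheet with the lower threshold reverses, and its partner is then stable with $k=2$. Each wall has thus moved right or left with probability $\eta=p/2$ each, independently of the other walls.

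If two walls 3 apart move toward each other, three up sheets become adjacent. The middle one has $D=2J-b>\Theta$ and turns down at once, annihilating both walls. Every sheet involved is then stable, so no other event occurs on this ramp.

Let $X_i$ be the original wall positions, $\xi_i^\pm$ the indicators of a move to the right or left, and $\chi_i$ the indicator of $X_{i+1}-X_i=3$. The events just described give

$$
\sum_n\kappa_nz^n=\sum_iz^{X_i}\Big[-1+(1+z)\xi_i^++(1+\bar z)\xi_i^--(z+z^2)\chi_i\,\xi_i^+\xi_{i+1}^-\Big]. \tag{10}
$$

Write $\xi_i^\pm=\eta+\delta_i^\pm$. Each $\delta_i^\pm$ has variance $\eta(1-\eta)$, and $\langle\delta_i^+\delta_i^-\rangle=-\eta^2$. The parts of Eq. (10) of degree 0, 1 and 2 in the $\delta$'s are mutually uncorrelated. Denoting their intensities per wall by $Y_0,Y_1,Y_2$, we have $c^2S_{\rm II}=e^{-2}(Y_0+Y_1+Y_2)$.

The coefficient of $z^{X_i}\delta_i^+$ is $(1+z)(1-\eta z\chi_i)$, and that of $z^{X_i}\delta_i^-$ is $(1+\bar z)(1-\eta\bar z\chi_{i-1})$. The $\chi_i$ are independent with mean $\frac13$, and $(1+z)^2=4c^2z$. Therefore

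$$
Y_1=8c^2\eta\Big\{(1-\eta)\Big(1-\frac{2\eta x}3+\frac{\eta^2}3\Big)-\eta\,{\rm Re}\Big[z\Big(1-\frac{\eta z}3\Big)^2\Big]\Big\}.
$$

The products $\delta_i^+\delta_{i+1}^-$ are uncorrelated for different $i$, so

$$
Y_2=\tfrac43c^2\eta^2(1-\eta)^2 .
$$

The part of degree 0 is $\sum_im_iz^{X_i}$, where $m_i=\alpha-3\gamma\chi_i$ and $\gamma=\eta^2(z+z^2)/3$. We sum it as in the diffraction theory of random layer stacks [13]. Because $\bar\gamma z^3=\gamma$,

$$
\langle m_i\rangle=\alpha-\gamma,\qquad
\langle|m_i|^2\rangle=\alpha^2-2\alpha\,{\rm Re}\,\gamma+3|\gamma|^2,\qquad
\langle\bar m_iz^{X_{i+1}-X_i}\rangle=\alpha Q-\gamma .
$$

The geometric series over the intervening spacings then gives

$$
Y_0=\langle|m_i|^2\rangle+2\,{\rm Re}\frac{(\alpha Q-\gamma)(\alpha-\gamma)}{1-Q}
=3|\gamma|^2+{\rm Re}\left[\gamma^2-2\alpha\gamma+(\alpha-\gamma)^2G\right].
$$

The terms of $Y_0+Y_1+Y_2$ without $G$ add up to

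$$
4c^2\Big[2\eta-\Big(2+\frac{8x}3\Big)\eta^2+\frac23(x+\cos2q)\eta^3-\frac{\cos3q}9\eta^4\Big].
$$

Dividing by $c^2$ gives the first line of Eq. (7). The term with $G$ gives the second line on inserting $\gamma=(cp^2/6)e^{3iq/2}$.

Setting $z=1$ in Eq. (10) yields the magnetization $e^{-2}(2p-1-p^2/6)$, which ends at $5/(6e^2)$. All down sheets are now isolated, and they remain stable until $b=2J$. On the last ramp they reverse independently with probability $w$, and all up sheets are stable. Given the state before this ramp, $\sigma_n$ has mean $w+(1-w)\sigma_n^{\rm old}$, and it has variance $4w(1-w)$ if it was down. This proves Eq. (8).

Each ramp carries a peak. At $q=0$, $S_{\rm I}=4te^{-4t}$ has its maximum $e^{-1}$ at $t=\frac14$, and $S_{\rm III}$ is a parabola. On the middle ramp,

$$
e^2S_{\rm II}=4p-\frac{14p^2}3+\frac{2p^3}3-\frac{p^4}{36}+e^{-2}\Big(4-16p+\frac{49p^2}3-\frac{2p^3}3-\frac{p^4}{18}\Big).
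$$

The second derivative is at most $-\frac{17}3+\frac{98}3e^{-2}<0$, and the maximum lies near $p=0.44$. There are thus exactly three peaks, with the heights in the table.

The peaks persist for every $q_F\le\frac54$, which for $d=0.334$ nm means $k_F\le1.87\ {\rm nm}^{-1}$. In this range $x>0.31$ and $q<\frac43\sin q$, so that $\beta_1\ge0$ and $-2.2\le\beta_2\le0$. The inequality $\sin2y\le y(2-y^2)$ for $0\le y\le1$ gives

$$
0\le\beta_0\le2e^{-2x}(1+x^2)\le1.55-x .
$$

The last step holds at $x=0.31$ and $x=1$, and in between by convexity. It also implies $x\beta_0\le0.601$. Inserting these bounds in Eq. (7), with $\alpha=-1$, $(x-1)/2$ and $x$ at $p=0$, $\frac12$ and $1$, we find

$$
\begin{aligned}
e^2\left[S_{\rm II}(\tfrac12)-S_{\rm II}(0)\right]&\ge-0.1+\tfrac38x>0,\\
e^2\left[S_{\rm II}(\tfrac12)-S_{\rm II}(1)\right]&\ge-0.24+1.1x-0.6x^2>0,
\end{aligned}
$$

and also $e^2S_{\rm II}(1)<2$. Equation (8) then gives $S_{\rm III}(\frac12)>0.44>S_{\rm III}(0)$, while $S_{\rm III}(1)=0$. From Eq. (6), $S_{\rm I}(0)=0$ and $S_{\rm I}(\frac14)/S_{\rm I}(1)\ge\frac14e^{3(1+x)/2}>1$. Integrating these inequalities in Eq. (5) shows that $\mathcal R$ has a maximum inside each ramp, whatever the distributions $F_k$.

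The choice $K=0$ is not essential. Add any translation-invariant interaction of finite range $\ell$ between sheets that changes each $D_n$ by at most $\lambda$, and resolve simultaneous instabilities in a fixed order. This covers a small $K$ and weak exchange between more distant sheets. We show that, at any given field, $S(q)$ tends to Eqs. (6)–(8) uniformly in $q$ as $\lambda\to0$.

Consider a block of odd length at least $3\ell+2$, and require three things of both chains, each by a fixed margin:

- Its even sheets have lower $\theta_{n,0}$ than their odd neighbors.
- Its thresholds are bounded away from zero.
- Its unperturbed switching fields are separated from one another.

For small $\lambda$, every variable of such a block, except on the two end sheets, reverses exactly once. The even ones do so on the first ramp and the odd ones on the last, in an order fixed by the block's own thresholds. The history of the central $\ell$ sheets is then independent of everything outside, and these sheets screen the left side from the right.

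Disjoint blocks meet the requirements independently, with a positive probability that does not depend on $\lambda$. Covariances therefore decay exponentially, uniformly for small $\lambda$. Between two screening blocks there are finitely many thresholds. Almost surely their switching fields are distinct and differ from the field of observation, so the state at that field is unchanged once $\lambda$ is small enough. Dominated convergence proves the claim, and the strict inequalities that establish the peaks survive.

We can now compare with the values quoted in Ref. [2]. The calculated trace is asymmetric and is mirrored when the sweep is reversed, as observed. Its low-field peak appears only after the field has passed through zero, and we identify it with the 0.2 T feature. Walls trapped on leaving saturation all carry moments of one sign. Near the coercive field both signs are present, so the long-wavelength fluctuations, and with them the resistance, pass through a maximum.

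Equation (5) also fixes the anisotropy with no further parameter:

$$
\Delta\rho(H,\varphi)=\tfrac12\Delta\rho\big(H(\cos\varphi+\sin\varphi),0\big)+\tfrac12\Delta\rho\big(H(\cos\varphi-\sin\varphi),0\big). \tag{11}
$$

This extends the angular law for transition fields [6] to the whole hysteretic trace. Reference [2] does not state the crystallographic direction of the current. If it is a cube axis, a 2.5 T peak at $\varphi=0$ splits at $\varphi=35^\circ$ into peaks at 1.8 and 10.2 T. The observed 9.5 T corresponds to $\varphi=34.3^\circ$. The extra peak is then the flopside–polarized transition, which merges with the lower transition when the field lies along a cube axis.

The values 0.2 and 2.5 T are inputs, fixing the scale of the pinning and $J$. The rigid-sheet motion and the independence of the thresholds are assumptions, not consequences of Eq. (1). We have not treated the temperature dependence, long-range dipolar forces, or the demagnetizing field in the perpendicular geometry. The calculation therefore shows that a second antiferromagnetic phase is unnecessary, but only experiment can exclude one.

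Three predictions distinguish the two pictures. The remanent magnetization after saturation should be $e^{-2}\approx13.5\%$ of the saturated value. An antiferromagnetic stack prepared without walls should show no low-field peak. At 35°, Eq. (11) also requires a weak feature near 0.8 T, which is not reported in Ref. [2].

In summary, we have classified the periodic ground states of the six-state model of DyAs in an arbitrary field, and solved the spin-disorder resistivity of its pinned (111) sheets around the full hysteresis loop. Stacking disorder gives three peaks per sweep without thermal fluctuations. The same solution accounts for the low-field anomaly and the sweep asymmetry and, for a current along a cube axis, places the 9.5 T peak within one degree of its reported field direction.

---

[1] S. J. Allen *et al.*, Phys. Rev. Lett. **62**, 2309 (1989).

[2] J. M. Mao, M. A. Zudov, R. R. Du, P. P. Lee, L. P. Sadwick, and R. J. Hwu, "Magnetization-controlled spin transport in DyAs/GaAs layers," arXiv preprint (September 1999).

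[3] "Unusual magnetotransport in holmium monoantimonide," arXiv:1805.12496; "Interplay of magnetism and transport in HoBi," arXiv:1805.12260; "Topological quantum phase transition in the magnetic semimetal HoSb," arXiv:2104.12054.

[4] "Nature of field-induced transitions and hysteretic magnetoresistance in non-collinear antiferromagnet EuIn₂As₂," arXiv:2508.04477.

[5] G. T. Trammell, Phys. Rev. **131**, 932 (1963).

[6] V. A. Kalatsky and V. L. Pokrovsky, arXiv:cond-mat/9511135.

[7] D. Kim, P. M. Levy, and L. F. Uffer, Phys. Rev. B **12**, 989 (1975).

[8] J. Kanamori, Prog. Theor. Phys. **35**, 16 (1966); S. M. Allen and J. W. Cahn, Acta Metall. **20**, 423 (1972). These treat the two-state case.

[9] M. Suzuki, Prog. Theor. Phys. **37**, 770 (1967).

[10] P. G. de Gennes and J. Friedel, J. Phys. Chem. Solids **4**, 71 (1958); M. E. Fisher and J. S. Langer, Phys. Rev. Lett. **20**, 665 (1968).

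[11] P. Shukla, R. Roy, and E. Ray, Physica A **275**, 380 (2000); **276**, 365 (2000).

[12] C. Monthus and H. J. Hilhorst, Physica A **175**, 263 (1991); C. S. do Amaral and D. C. dos Santos, arXiv:2210.05627. The jamming density is due to P. J. Flory, J. Am. Chem. Soc. **61**, 1518 (1939).

[13] S. Hendricks and E. Teller, J. Chem. Phys. **10**, 147 (1942); see also "On the structure factor of jammed particle configurations on the one-dimensional lattice," arXiv:2311.14393.
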